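\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\CFD}{\widehat{\mathrm{CFD}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\s}{\mathfrak s}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}[section]

\begin{document}
\title{Heegaard Floer homology, degree-one maps and pinching along tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a rational homology sphere and let $M\subset Y$ be a submanifold bounded by a torus, with rational longitude of order $n$. We show that replacing $M$ by a standard Seifert manifold $E_n$ divides the rank of $\HF(Y)$ by at least $|\mathrm{Tors}\,H_1(M)|/n$. This proves a conjecture of Binns and Ghosh for every $n$. We also prove a multiplicative rank inequality for collapsing a submanifold bounded by several tori.
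\end{abstract}
\maketitle

\section{Introduction}

A closed oriented $3$-manifold $Y_1$ \emph{$1$-dominates} $Y_2$ if there is a map $Y_1\to Y_2$ of degree one. Several measures of complexity, such as the rank of the fundamental group and the simplicial volume, cannot increase from $Y_1$ to $Y_2$. One would like to know whether the Heegaard Floer homology of Ozsv\'ath and Szab\'o \cite{OS} behaves in the same way. We work over $\mathbb F=\Z/2$ and write $r(Y)=\dim\HF(Y)$. The next question appears in \cite{BE} and as \cite[Question 1.13]{HRW}.

\begin{quest}\label{q}
Does $r(Y_1)\ge r(Y_2)$ hold whenever $Y_1$ $1$-dominates $Y_2$?
\end{quest}

Karakurt and Lidman \cite{KL} proved the analogous inequality for $\mathrm{HF}_{\rm red}$ of Seifert homology spheres. Bagherifard and Eftekhary \cite{BE} answered Question~\ref{q} for the map that collapses one side of a splice, when that side is a knot exterior in an $L$-space. Hanselman, Rasmussen and Watson \cite[Theorems 1.12 and 7.15]{HRW} treated maps of rational homology spheres that collapse one side of a torus to a solid torus. A related inequality for the knot Floer homology of satellites is due to Baldwin, Hanselman and Sivek \cite{BHS}.

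Not every side of a torus can be collapsed to a solid torus. If $M$ is a compact connected oriented $3$-manifold with torus boundary, the kernel of $H_1(\partial M)\to H_1(M)$ is generated by $n\lambda_M$, where $\lambda_M$ is primitive and $n\ge1$. We call $\lambda_M$ the \emph{rational longitude} and $n$ its \emph{order}. A collapse to a solid torus requires $n=1$.

For general $n$, remove from $S^2$ $n$ open disks evenly spaced along the equator. Let $E_n$ be the mapping torus of the rotation of this surface by $2\pi/n$. Its rational longitude has order $n$. The manifold $E_1$ is a solid torus, and $E_2$ is the twisted $I$-bundle over the Klein bottle. Binns and Ghosh \cite{BG} call the replacement of $M$ by $E_n$, matching rational longitudes, an \emph{$n$-pinch}. They proved that a $2$-pinch of a rational homology sphere does not increase $r$, obtained the inequality in certain $\Spinc$ structures for larger $n$, and conjectured it for all $n$. We prove the conjecture in a stronger form.

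\begin{thm}\label{thm:main}
Let $M$ be a rational homology solid torus whose rational longitude has order $n$, and let $N$ be any compact connected oriented $3$-manifold with torus boundary. Let $Y=N\cup M$ be glued so that $\lambda_M\ne\pm\lambda_N$; this is automatic if $Y$ is a rational homology sphere. If $Y'=N\cup E_n$ is obtained by an $n$-pinch, then
\begin{equation}\label{eq:main}
r(Y)\ \ge\ \frac{|\mathrm{Tors}\,H_1(M)|}{n}\; r(Y').
\end{equation}
\end{thm}

The factor is a positive integer, and equality holds when $M$ is the connected sum of $E_n$ with an $L$-space. The theorem does not require a map from $M$ to $E_n$.

Our second result concerns submanifolds with several boundary tori. We write $N(\lambda)$ for the Dehn filling of $N$ along $\lambda$.

\begin{thm}\label{thm:several}
Let $Y=X\cup N_1\cup\dots\cup N_k$ be a rational homology sphere, where $X$ is connected, $\partial X$ consists of tori $T_1,\dots,T_k$, and $\partial N_j=T_j$. Suppose that each $H_1(T_j)$ has a basis $\lambda_j,\mu_j$ with $\lambda_j$ torsion in $H_1(X)$. Then
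\[
r(Y)\ \ge\ \big|H_1(X(\mu_1,\dots,\mu_k))\big|\ \prod_{j=1}^k r(N_j(\lambda_j)).
\]
\end{thm}

Pinching the far side of a single $T_j$ retains only one of the factors $r(N_j(\lambda_j))$, so the product does not follow from the case $k=1$. The two theorems answer Question~\ref{q} for the following maps.

\begin{cor}\label{cor}
Let $f:Y_1\to Y_2$ be a degree-one map of rational homology spheres. Let $Z\subset Y_2$ be a compact submanifold, each of whose components is either some $E_n$ or a connected sum of solid tori. If $f$ is a homeomorphism over $Y_2\setminus\operatorname{int}Z$, then $r(Y_1)\ge r(Y_2)$.
\end{cor}

We do not settle Question~\ref{q} in general. In particular, we say nothing about maps that collapse a piece bounded by a surface of higher genus.

We use the immersed curves of \cite{HRW,HRW2}, which are recalled in Section~\ref{sec:curves}. The technique of pulling curves tight and resolving their crossings comes from \cite{HRW}. The idea of sorting the $\Spinc$ structures of $M$ by a residue modulo $n$ comes from \cite{BG}, where a curve is simplified symmetrically and its $\Spinc$ structure therefore has to be self-conjugate. We use the Maslov grading in place of that symmetry. Section~\ref{sec:resolve} compares curves by resolving crossings. Section~\ref{sec:maslov} applies the Maslov grading to curves that run parallel to $\lambda_M$. The theorems are proved in Section~\ref{sec:proof}.

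\section{Floer homology and immersed curves}\label{sec:curves}

Let $T$ be the torus $\R^2/\Z^2$ punctured at the origin. A \emph{multicurve} is a finite collection of free homotopy classes of closed curves in $T$. We discard curves that can be homotoped into a neighborhood of the puncture. A curve with a local system of dimension $m$ is counted $m$ times.

Write $i(c,d)$ for the geometric intersection number. It is additive in each variable, and $i(c^m,d)=m\,i(c,d)$. A multicurve is \emph{symmetric} if it is preserved, up to orientation, by the involution $-1$ of $T$. For a primitive class $u\in\Z^2$, let $\ell_u$ be a straight closed curve in the class $u$ that misses the puncture.

A manifold $M$ with torus boundary has a multicurve $\gamma_M$ in its punctured boundary, which encodes the bordered invariant $\CFD(M)$ of \cite{LOT}. For a solid torus with meridian $u$ this multicurve is $\ell_u$.

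\begin{prop}\label{prop:facts}
These multicurves have the following properties.
\begin{enumerate}
\item[(a)] $r(N\cup M)\ge i(\gamma_M,\gamma_N)$. Equality holds if no component of $\gamma_M$ shares a nonzero power, up to homotopy, with a component of $\gamma_N$ \cite[Theorem 1.2 and \S4]{HRW}.
\item[(b)] $\gamma_M$ is a union of oriented multicurves $\gamma_\s$, indexed by $\s\in\Spinc(M)$. Each component is homologous in the closed torus to a multiple of $n\lambda_M$, where $n$ is the order of $\lambda_M$. If $M$ is a rational homology solid torus, each $\gamma_\s$ has total class $\pm n\lambda_M$ \cite[Theorem 1.7 and Corollary 6.6]{HRW}.
\item[(c)] $\gamma_M$ is symmetric \cite[Theorem 7]{HRW2}.
\item[(d)] The passage from $\CFD(M,\s)$ to $\gamma_\s$ respects the grading of \cite{LOT} \cite[\S2]{HRW2}.
\end{enumerate}
\end{prop}

We use the pegboard description of curves from \cite[\S7.1]{HRW}. A \emph{segment} is a straight arc from the puncture to itself in a primitive class $u$. A \emph{corner} is an arc on a tiny circle around the puncture that joins one segment to the next. We record a corner by the interval of angles $[\theta,\theta']$ that it covers, which is defined up to translation by $2\pi\Z$.

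Every curve has a \emph{taut form}, made of segments and of corners of length at least $\pi$. This form is unique, except that a straight curve may be pushed against the puncture from either side. Two multicurves can be put in minimal position while each stays arbitrarily close to its taut form.

Fix a primitive class $\lambda$ and draw it horizontally, pointing right. The complement of $\ell_\lambda$ in $T$ is a pair of pants. Its fundamental group is freely generated by loops $a$ and $b$ in the class $\lambda$, which pass just above and just below the puncture. A multicurve is \emph{horizontal} if it has intersection number zero with $\ell_\lambda$. Its components are then cyclic words in $a^{\pm1}$ and $b^{\pm1}$, and all its segments are $\pm\lambda$. A word in $a$ and $b$ without inverses is \emph{positive}; such words are the horizontal curves all of whose corners have length $\pi$. Put
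\[
w_t=a^tb^{\,n-t},\qquad 0\le t<n.
\]
Thus $w_0$ is homotopic in $T$ to $\ell_\lambda^{\,n}$. For $t>0$, the involution $-1$ takes $w_t$ to $w_{n-t}$, up to orientation. The computation of Hanselman and Watson \cite[\S7]{HW}, also used in \cite{BG}, reads as follows.

\begin{prop}\label{prop:En}
If $\lambda$ is the rational longitude of $E_n$, then $\gamma_{E_n}=w_0\sqcup w_1\sqcup\dots\sqcup w_{n-1}$.
\end{prop}

This multicurve is symmetric and is unchanged by a Dehn twist along $\lambda$. So $r(Y')$ in Theorem~\ref{thm:main} does not depend on the choices made in the $n$-pinch.

\section{Resolving crossings and positive words}\label{sec:resolve}

Write $c\succeq c'$ if $i(c,d)\ge i(c',d)$ for every multicurve $d$. This relation is transitive and compatible with unions. We also have $c\sqcup c'\succeq c$.

\begin{lem}\label{lem:moves}
Let $c$ be in taut form. Each of the following moves produces a multicurve $c'$ with $c\succeq c'$.
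\begin{enumerate}
\item[(R1)] Take two corners $[\theta_1,\theta_1']$ and $[\theta_2,\theta_2']$ with $\theta_1<\theta_2<\theta_1'<\theta_2'$. Reconnect their four ends, either by the corners $[\theta_1,\theta_2]$ and $[\theta_1',\theta_2']$, or by the corners $[\theta_1,\theta_2']$ and $[\theta_2,\theta_1']$.
\item[(R2)] Shorten by $2\pi$ a corner whose length exceeds $2\pi$.
\item[(R3)] Suppose that subwords $axb$ and $bxa$, with $x$ possibly empty, occur in positive cyclic words of $c$. Cut the two strands at corresponding points of $x$ and exchange their continuations.
\end{enumerate}
\end{lem}

\begin{proof}
Given $d$, put $c$ and $d$ in minimal position with $c$ close to its taut form. In (R1) the two corners cross near the puncture, because their ends alternate in the universal cover of a punctured disk. In (R2) the corner crosses itself. In (R3) the first strand starts above the second and ends below it, so the two cross along $x$.

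We may assume that this crossing is not on $d$. Resolving it leaves the intersections with $d$ unchanged and gives a representative of $c'$. In (R2) it also gives a loop around the puncture, which we discard.
\end{proof}

In the next two lemmas, sums and unions over $u$ run over the segments of $\delta$, counted with multiplicity.

\begin{lem}\label{lem:straight}
If $\delta$ is symmetric, then $\delta\succeq\bigsqcup_u\ell_u$.
\end{lem}

\begin{proof}
The involution $-1$ translates corners by $\pi$. So the corners of length $\alpha>\pi$ fall into pairs $[\theta,\theta+\alpha]$ and $[\theta+\pi,\theta+\pi+\alpha]$. Move (R1) replaces such a pair by $[\theta,\theta+\pi]$ and $[\theta+\alpha,\theta+\alpha+\pi]$. The result is still taut and has the same segments. After treating every pair, all corners have length $\pi$.

Each component now runs in a single direction $u$, so it is a positive word relative to $u$. If it contains both letters, it contains both $ab$ and $ba$. Move (R3) with $x$ empty then lowers the number of changes of letter. We end with powers of single letters, which are powers of the curves $\ell_u$.
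\end{proof}

Put $V(\delta)=\sum_u|u\cdot\lambda|$, and let $H(\delta)$ be the number of horizontal segments of $\delta$.

\begin{lem}\label{lem:upper}
For every multicurve $\delta$ and every $t$,
\[
i(\ell_\lambda,\delta)\le V(\delta)\qquad\text{and}\qquad i(w_t,\delta)\le nV(\delta)+2H(\delta).
\]
\end{lem}

\begin{proof}
Choose a point $p$ on the horizontal segment that lies on no other segment of $\delta$. Let $\varepsilon>0$ be small, and draw the corners of $\delta$ at distance less than $\varepsilon$ from the puncture. Each of the horizontal circles at heights $\pm\varepsilon$ meets $\delta$ in $V(\delta)$ points. This gives the first inequality, and the second one for $t=0$.

For $t>0$, draw $w_t$ as $t$ turns around the upper circle and $n-t$ turns around the lower one, joined by two vertical arcs through $p$. Each of these arcs meets $\delta$ in $H(\delta)$ points.
\end{proof}

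\begin{lem}\label{lem:words}
Let $c$ be a single positive cyclic word with $A$ letters $a$ and $B$ letters $b$. If $1\le A'\le A$ and $1\le B'\le B$, then $c\succeq a^{A'}b^{B'}$.
\end{lem}

\begin{proof}
For positive exponents we have
\begin{equation}\label{eq:merge}
a^pb^q\sqcup a^{p'}b^{q'}\succeq a^{p+p'}b^{q+q'},\qquad a^{p+1}b^q\succeq a^pb^q,\qquad a^pb^{q+1}\succeq a^pb^q.
\end{equation}
For the first relation, apply (R3) to the subword $ab$ of one word and the subword $ba$ of the other. For the second, apply (R3) with $x=a^p$; this splits off a copy of $a$. The third is similar.

It remains to show that $c\succeq a^Ab^B$. We use induction on the length of $c=a^{d_1}b^{e_1}\cdots a^{d_m}b^{e_m}$. There is nothing to prove if $m=1$. For $m\ge2$ it suffices, by induction and \eqref{eq:merge}, to split $c$ into two words each of which contains both letters.

If $m\ge3$, apply (R3) to the subword $ab$ at the end of $a^{d_1}$ and the subword $ba$ at the end of $b^{e_2}$. This gives $b^{e_1}a^{d_2}b^{e_2}$ and $a^{d_3}b^{e_3}\cdots b^{e_m}a^{d_1}$.

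Let $m=2$. If $c$ is a square, it has the same intersection numbers as two copies of $a^{d_1}b^{e_1}$. Otherwise we may assume $d_1<d_2$, after rotating the word and possibly exchanging the letters. Put
\[
x=\begin{cases}
a^{d_1}b^{e_1}&\text{if }e_1<e_2,\\
b^{e_2}a^{d_1}&\text{if }e_1>e_2,\\
a^{d_1}b^{e_1}a^{d_1}&\text{if }e_1=e_2.
\end{cases}
\]
In each case both $axb$ and $bxa$ occur in the cyclic word $c$. Move (R3) cuts $c$ either at its two subwords $ab$ or at its two subwords $ba$. Both resulting words contain both letters.
\end{proof}

\section{Horizontal curves and the Maslov grading}\label{sec:maslov}

Let $c$ be an oriented horizontal curve. Define $L(c)$ by requiring that $c$ be homologous to $L(c)\lambda$ in the closed torus. Let $D(c)$ be the number of clockwise corners of $c$ minus the number of counterclockwise corners. Both numbers have the parity of the number of segments, and both change sign when $c$ is reversed.

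In the word of $c$, the letters $a$ and $b^{-1}$ occur in clockwise corners, and the letters $b$ and $a^{-1}$ in counterclockwise ones. The segments correspond to pairs of consecutive letters whose exponents have the same sign. Assign half of each corner to each adjacent segment. The segments $aa$ and $b^{-1}b^{-1}$ then contribute $+1$ to $D$, the segments $bb$ and $a^{-1}a^{-1}$ contribute $-1$, and the others contribute $0$. So a cyclically reduced word $c=a^{d_1}b^{e_1}\cdots a^{d_m}b^{e_m}$ with nonzero exponents has
\begin{equation}\label{eq:D}
L(c)=\sum_j d_j+\sum_j e_j,\qquad D(c)=\sum_j(d_j-\sgn d_j)-\sum_j(e_j-\sgn e_j).
\end{equation}
A power of a single letter has $D=\pm L$.

\begin{lem}\label{lem:uturn}
Let $c$ be a single horizontal curve with $L(c)=kn$ and $\frac12(L(c)+D(c))=k\nu$, where $k\ge1$ and $\nu$ are integers. Suppose that $\nu\equiv t\pmod n$ with $0<t<n$. Then $c\succeq w_t$ or $c\succeq w_{n-t}$.
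\end{lem}

\begin{proof}
All corners of $c$ have length a multiple of $\pi$. Using (R2), which preserves $L$ and $D$, we may assume that every length is $\pi$ or $2\pi$. Call a corner of length $\pi$ a \emph{pass} and a corner of length $2\pi$ a \emph{U-turn}. Suppose there are $A_0$ passes above the puncture and $B_0$ below it. The U-turns alternate between those whose segments lie to the left of the puncture and those whose segments lie to the right. Let there be $m$ of each kind.

Put $x=\frac12(L+D)=k\nu$ and $y=\frac12(L-D)=k(n-\nu)$. A pass above the puncture contributes $\pm(1,0)$ to $(x,y)$. A pass below contributes $\pm(0,1)$, and a U-turn contributes $\pm(\frac12,-\frac12)$. Hence
\begin{equation}\label{eq:count}
x=x_0+\eta,\qquad y=y_0-\eta,\qquad |x_0|\le A_0,\quad |y_0|\le B_0,\quad |\eta|\le m.
\end{equation}

We remove the U-turns two at a time, keeping the curve connected. Take one of each kind. The first is the interval $[-\pi,\pi]$, and the second may be represented by $[0,2\pi]$ or by $[-2\pi,0]$. There are two ways to join the ends of the first to the ends of the second.
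\begin{enumerate}
\item[(i)] Join the lower ends of the intervals to each other, and the upper ends to each other. By (R1) this gives two passes below the puncture if we use $[0,2\pi]$, and two passes above it if we use $[-2\pi,0]$. Either choice is available.
\item[(ii)] Join each lower end to the other upper end. By (R1) this gives the corners $[0,\pi]$ and $[-\pi,2\pi]$. After (R2) we have one pass above the puncture and one below.
\end{enumerate}
When a closed curve is cut at two points, one of the two ways of reconnecting it differently yields a single closed curve. So one of (i) and (ii) keeps the curve connected, and the result is again taut.

After $m$ such steps we have a single positive word. Suppose that $e$ of the steps were of type (i). The choices made in these steps do not affect connectivity. So for any $e'$ with $0\le e'\le e$, we can arrange that the word has
\[
A=A_0+m-e+2e'\ \text{ letters }a,\qquad B=B_0+m+e-2e'\ \text{ letters }b.
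\]
We now apply Lemma~\ref{lem:words} in three cases.

\smallskip\noindent\textbf{(Case I)} $0<\nu<n$. If $\eta\ge0$, take $e'=e$. By \eqref{eq:count} we have $A\ge A_0+m\ge x$ and $B\ge B_0\ge y$. If $\eta<0$, the choice $e'=0$ gives $A\ge x$ and $B\ge y$ in the same way. Since $x\ge t$ and $y\ge n-t$, we get $c\succeq w_t$.

\smallskip\noindent\textbf{(Case II)} $\nu<0$. Here $|x|\ge n-t$ and $y>n$. Take $e'=\lceil e/2\rceil$. Then $A\ge A_0+m\ge|x|$ and $B\ge B_0+m-1\ge y-1\ge t$. So $c\succeq w_{n-t}$.

\smallskip\noindent\textbf{(Case III)} $\nu>n$. Here $|y|\ge t$ and $x>n$. Take $e'=\lfloor e/2\rfloor$. Then $B\ge|y|$ and $A\ge x-1\ge n-t$. So $c\succeq w_{n-t}$.
\end{proof}

The Maslov grading supplies the hypothesis of Lemma~\ref{lem:uturn}. Let $M$ be as in Theorem~\ref{thm:main} and take $\lambda=\lambda_M$. Let $[S]$ generate $H_2(M,\partial M)\cong\Z$, so that $\partial[S]=\pm n\lambda$. Intersection with $[S]$ maps $H_1(M)$ onto $\Z$ and maps $H_1(\partial M)$ onto $n\Z$. It therefore induces a surjection
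\[
\phi:H^2(M)\cong H_1(M,\partial M)\longrightarrow\Z/n\Z .
\]

\begin{lem}\label{lem:maslov}
For a suitable sign of $[S]$, there is a function $\nu:\Spinc(M)\to\R/n\Z$ with the following properties.
\begin{enumerate}
\item[(a)] $\nu(\s)-\nu(\s')=\phi(\s-\s')$.
\item[(b)] If $c$ is a horizontal component of $\gamma_\s$ with $L(c)=kn\ne0$, then $\frac12(L(c)+D(c))=k\tilde\nu$ for some lift $\tilde\nu\in\R$ of $\nu(\s)$.
\end{enumerate}
\end{lem}

\begin{proof}
We recall the grading from \cite[Chapter 10 and \S11.1]{LOT}. The grading group $G$ consists of triples of half-integers, multiplied by the rule
\[
(m;p,q)(m';p',q')=(m+m'+pq'-p'q;\ p+p',\ q+q').
\]
The element $\zeta=(1;0,0)$ is central, and
\begin{gather*}
\gr\rho_1=(-\tfrac12;\tfrac12,-\tfrac12),\qquad
\gr\rho_2=\gr\rho_{123}=(-\tfrac12;\tfrac12,\tfrac12),\\
\gr\rho_3=(-\tfrac12;-\tfrac12,\tfrac12),\qquad
\gr\rho_{23}=(-\tfrac12;0,1).
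\end{gather*}
Generators of $\CFD(M,\s)$ are graded by a transitive left $G$-set. An arrow $x\xrightarrow{\rho}y$ implies $\gr(x)=\zeta\,\gr(\rho)\gr(y)$. Conjugation satisfies
\begin{equation}\label{eq:conj}
g\,(m;0,L)\,g^{-1}=(m+2pL;0,L)\qquad\text{for }g=(m';p,q).
\end{equation}

Parametrize $\partial M$ so that $\ell_\lambda$ corresponds to a single generator with a $\rho_{23}$ arrow to itself. Write $\circ$ for generators in its idempotent and $\bullet$ for the others. Every $\Spinc$ structure has a generator of type $\circ$, by Proposition~\ref{prop:facts}(b).

The stabilizer of the grading of such a generator $x$ is infinite cyclic. It is generated by the grading of the periodic domain $\mathcal P$ representing $[S]$, which we write as
\[
(\tfrac n2+2\nu_x;\,0,\,n).
\]
The gradings of two generators of type $\circ$ in the same $\Spinc$ structure differ by an element whose second coordinate $p$ is an integer. By \eqref{eq:conj}, the class $\nu(\s)$ of $\nu_x$ modulo $n$ depends only on $\s$.

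For a generator $x$ of a Heegaard diagram, the first coordinate of the grading of $\mathcal P$ is $\pm(e(\mathcal P)+2n_x(\mathcal P))$, plus a term that depends only on $\mathcal P$ and the idempotent of $x$. Here $e$ is the Euler measure and $n_x$ is the multiplicity at $x$. So for two generators of type $\circ$ in arbitrary $\Spinc$ structures,
\[
\nu_x-\nu_{x'}=\pm\big(n_x(\mathcal P)-n_{x'}(\mathcal P)\big).
\]
Up to a fixed sign, this is the intersection number of $[S]$ with the difference $1$-cycle of $x$ and $x'$. That cycle is Poincar\'e dual to the difference of their $\Spinc$ structures. This proves (a).

For (b), suppose first that $c$ involves both letters. In the graph of the type D structure, a syllable of one letter with exponent $\pm l$ is the first chain below, and a syllable of the other letter is the second \cite[\S2]{HRW}:
\[
\bullet\xrightarrow{\rho_{123}}\circ\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}\circ\xleftarrow{\rho_1}\bullet,
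\qquad
\bullet\xrightarrow{\rho_3}\circ\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}\circ\xrightarrow{\rho_2}\bullet.
\]
Each chain has $l$ generators of type $\circ$, and the sign of the exponent determines the direction in which it is traversed. We may assume that the first chain corresponds to $a$. The other convention replaces $D$ by $-D$, and we would then replace $\nu$ by $-\nu$.

The grading of the left end of each chain is obtained from that of the right end by multiplying, respectively, by
\begin{align*}
\zeta^{l-1}\gr(\rho_{123})\gr(\rho_{23})^{l-1}\gr(\rho_1)^{-1}&=\big(\tfrac l2+(l-1);0,l\big),\\
\zeta^{l+1}\gr(\rho_3)\gr(\rho_{23})^{l-1}\gr(\rho_2)&=\big(\tfrac l2-(l-1);0,l\big).
\end{align*}
These elements commute. By \eqref{eq:D}, their product around $c$ is $(\frac L2+D;0,L)$, up to inversion. Moving the starting point to an adjacent generator $x$ of type $\circ$ conjugates this product by an element with $p=\pm\frac12$. It becomes
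\[
h=(\tfrac L2+D\pm L;\,0,\,L).
\]
By Proposition~\ref{prop:facts}(d), and since the local system on $c$ is finite-dimensional, some positive power of $h$ stabilizes $\gr(x)$. Since $L=kn$, this forces $h=(\frac n2+2\nu_x;0,n)^k$. Thus $D\pm L=2k\nu_x$, and $\frac12(L+D)$ equals $k\nu_x$ or $k(\nu_x+n)$.

If $c$ is a power of a single letter, it is a cycle of $\rho_{23}$ arrows with product $(\frac L2;0,L)$. Then $\nu_x=0$, while $\frac12(L+D)$ equals $0$ or $kn$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=\gamma_N$ and $\lambda=\lambda_M$. The multicurve $\delta$ is symmetric. Each of its components is homologous to a multiple of $\lambda_N$, whereas each $w_t$ is homologous to $n\lambda$. Since $\lambda\neq\pm\lambda_N$, Propositions~\ref{prop:facts} and~\ref{prop:En} give
\begin{equation}\label{eq:ranks}
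r(Y')=\sum_{t=0}^{n-1}i(w_t,\delta),\qquad r(Y)\ge\sum_{\s\in\Spinc(M)}i(\gamma_\s,\delta).
\end{equation}
There are $|H^2(M)|=|\mathrm{Tors}\,H_1(M)|$ terms in the second sum.

Since $\gamma_\s$ has class $\pm n\lambda$, we have $i(\gamma_\s,\ell_u)\ge n|u\cdot\lambda|$ for every $u$. Apply Lemma~\ref{lem:straight} and separate the horizontal segments of $\delta$ from the others. This gives
\begin{equation}\label{eq:lower}
i(\gamma_\s,\delta)\ \ge\ nV(\delta)+i(\gamma_\s,\ell_\lambda)\,H(\delta).
\end{equation}

Suppose that $\gamma_\s$ is not horizontal. Its algebraic intersection number with $\ell_\lambda$ is zero, so $i(\gamma_\s,\ell_\lambda)\ge2$. By \eqref{eq:lower} and Lemma~\ref{lem:upper},
\begin{equation}\label{eq:compare}
i(\gamma_\s,\delta)\ \ge\ i(w_t,\delta)
\end{equation}
for every $t$. If no $\gamma_\s$ is horizontal, averaging over $t$ and summing over $\s$ proves the theorem.

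Now suppose that some $\gamma_\s$ is horizontal. Its components have $L=kn$ for integers $k$ whose sum, with multiplicities, is $\pm1$. Each $\frac12(L+D)$ is an integer. Lemma~\ref{lem:maslov}(b) therefore shows that $\nu(\s)\in\Z/n\Z$. By Lemma~\ref{lem:maslov}(a), $\nu$ takes all its values in $\Z/n\Z$, and it takes each value exactly $|\mathrm{Tors}\,H_1(M)|/n$ times.

We claim that \eqref{eq:compare} holds for every $\s$ when $t\equiv\nu(\s)\pmod n$. Only a horizontal $\gamma_\s$ remains to be considered. If $t=0$, the claim follows from \eqref{eq:lower}, since $i(w_0,\delta)\le nV(\delta)$. If $t>0$, choose a component $c$ of $\gamma_\s$ with $L(c)\ne0$, and orient it so that $L(c)>0$. Lemmas~\ref{lem:maslov} and~\ref{lem:uturn} give $c\succeq w_t$ or $c\succeq w_{n-t}$. Since $\delta$ is symmetric, $i(w_t,\delta)=i(w_{n-t},\delta)$, and the claim follows.

Summing over $\s$ and using \eqref{eq:ranks} gives \eqref{eq:main}.
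\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Put $c=|H_1(X(\mu_1,\dots,\mu_k))|$. Since $Y$ is a rational homology sphere, the $\mu_j$ form a basis of $H_1(X;\mathbb Q)$, and $\lambda_j$ is not the rational longitude of $N_j$. For slopes $u_1,\dots,u_k$, the order of $H_1(X(u_1,\dots,u_k))$ is $c\prod_j|u_j\cdot\lambda_j|$, where zero means that the group is infinite.

Let $Y_m(u_{m+1},\dots,u_k)$ be obtained from $X\cup N_1\cup\dots\cup N_m$ by filling the remaining tori along the given slopes. We prove by induction on $m$ that, for all slopes,
\begin{equation}\label{eq:induct}
r\big(Y_m(u_{m+1},\dots,u_k)\big)\ \ge\ c\prod_{j\le m}r(N_j(\lambda_j))\prod_{j>m}|u_j\cdot\lambda_j|.
\end{equation}
For $m=0$ this holds because a rational homology sphere has $r\ge|H_1|$.

For the inductive step, let $W$ be the complement of $N_m$ in $Y_m(u_{m+1},\dots,u_k)$. The rational longitude of $W$ is $\lambda_m$. If $u\ne\pm\lambda_m$, Proposition~\ref{prop:facts} gives $i(\gamma_W,\ell_u)=r(W(u))$. So the inductive hypothesis yields
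\[
i(\gamma_W,\ell_u)\ \ge\ C\,|u\cdot\lambda_m|,\qquad\text{where}\quad C=c\prod_{j<m}r(N_j(\lambda_j))\prod_{j>m}|u_j\cdot\lambda_j|.
\]
This inequality is trivial for $u=\pm\lambda_m$. Put $\delta=\gamma_{N_m}$. Applying Lemmas~\ref{lem:straight} and~\ref{lem:upper} with $\lambda=\lambda_m$, we obtain
\[
r(W\cup N_m)\ \ge\ i(\gamma_W,\delta)\ \ge\ C\,V(\delta)\ \ge\ C\,i(\ell_{\lambda_m},\delta)\ =\ C\,r(N_m(\lambda_m)).
\]
The last equality holds because $\lambda_m\ne\pm\lambda_{N_m}$. This proves \eqref{eq:induct}, and the case $m=k$ is the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Replacing the preimages of the components of $Z$ one at a time factors $f$ through rational homology spheres. So we may assume that $Z$ is connected. Each boundary torus of $Z$ separates, and hence $X=f^{-1}(Z)$ is connected.

The maps $H_1(\partial X)\to H_1(X)$ and $H_1(\partial Z)\to H_1(Z)$ have the same kernel. One inclusion follows by applying $f_*$, and the other by taking transverse preimages of surfaces.

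If $Z=E_n$, then $Y_2$ is therefore an $n$-pinch of $Y_1$, and Theorem~\ref{thm:main} applies. If $Z$ is a connected sum of solid tori, their meridians $\lambda_j$ are null-homologous in $X$, and $Y_2=\#_jN_j(\lambda_j)$. Since $r$ is multiplicative under connected sum, Theorem~\ref{thm:several} applies.
\end{proof}

Theorem~\ref{thm:main} may be compared with the bound obtained by replacing $M$ with a solid torus. Let $N$ be the exterior of the torus knot $T_{2,2g+1}$, with its meridian glued to $\lambda_M$. Then $r(N(\lambda_M))=1$ for all $g$. The curve $\gamma_N$, however, passes on alternate sides of $2g$ consecutive punctures, so it meets each $w_t$ with $t>0$ at least $2g-1$ times. For $n\ge2$, the right-hand side of \eqref{eq:main} therefore grows at least linearly in $g$.

\end{document}
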